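\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cw}{\mathcal W}
\newcommand{\bA}{\mathbb A}
\newcommand{\bM}{\mathbb M}
\newcommand{\bW}{\mathbb W}
\newcommand{\B}{\mathbf B}
\newcommand{\e}{\mathbf e}
\newcommand{\tA}{\widetilde A}
\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Spec}{\mathop{\rm Spec}}
\newcommand{\Spf}{\mathop{\rm Spf}}
\newcommand{\Proof}{{\noindent\bf Proof}}
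\newcommand{\fin}{\begin{flushright}$\square$\end{flushright}}

\title{Ribbons with trivial normal bundle and the two-dimensional KP hierarchy.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct solutions of Parshin's two-dimensional KP hierarchy from formal punctured ribbons with trivial normal bundle, and prove that every solution of finite type comes from such a ribbon. The flows are linear on the Picard group of a ribbon. The formal Brauer group is the obstruction to integrating them inside the ring of pseudodifferential operators.
\end{abstract}

\section{Introduction.}

We begin with the question that this article answers.

Two theorems tie the classical {\bf KP}-hierarchy to algebraic curves. By Krichever~\cite{Kr}, a curve with a marked point and a general line bundle gives a solution, and the flows are linear on the Jacobian. By Mulase~\cite{Mu}, every finite-dimensional orbit arises in this way from a possibly singular curve.

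In~\cite{Pa} Parshin defined a hierarchy in two variables. Let $k=\mathbb C$, and let
$$
R=k[[x_1,x_2]]((\p_1^{-1})),\qquad E=R((\p_2^{-1}))=E_+\oplus E_- ,
$$
where $E_+=R[\p_2]$ and $E_-=R[[\p_2^{-1}]]\p_2^{-1}$. By a {\em pair} we mean $N=(L,M)$ with
$$
L\in\p_1+E_-,\qquad M\in\p_2+E_-,\qquad [L,M]=0 .
$$
The hierarchy consists of the commuting flows
\begin{equation}\label{kp}
\frac{\p N}{\p t_{ij}}=\bigl([(L^iM^j)_+,L],\ [(L^iM^j)_+,M]\bigr),\qquad i\in\mathbb Z,\quad j\ge0 .
\end{equation}

Zheglov~\cite{Zh} studied the Cauchy problem. He showed that the whole system has only trivial solutions in the usual ring of operators, and that suitable subsystems are solvable in an extended ring. Among the questions about the hierarchy he listed the existence of geometric solutions. Kurke, Osipov and Zheglov introduced formal punctured ribbons in~\cite{K1}. Motivated by the hierarchy, they studied the Picard functor of a ribbon in~\cite{K2}. Under some conditions they decomposed it into the Picard scheme of the formal neighbourhood and a formal Brauer group.

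As far as we know, neither Krichever's theorem nor Mulase's theorem has been extended to system~(\ref{kp}). The constructions of Nakayashiki~\cite{Na}, Mironov~\cite{Mi} and Rothstein~\cite{Ro} lead from higher-dimensional varieties to other systems, with matrix coefficients. The article~\cite{K3} relates ribbons to commuting partial differential operators. Here we prove both theorems for Parshin's hierarchy.

Put $u=\p_1^{-1}$ and $t=\p_2^{-1}$. In~\cite{K1} the curve of a ribbon is given in the field $k((u))((t))$ by $t=0$. Our starting point is that for the hierarchy the curve has to be placed along $u=0$, and that its normal bundle has to be trivial. Then $u^{-1}$ is a global principal part along the curve. For this reason $\p_1$ acts invertibly on Baker--Akhiezer functions.

In section~\ref{pairs} we attach to a pair its spectral ring $A$, which consists of the series in $L^{-1},M^{-1}$ that lie in $E_+$. We call the pair {\em of finite type} if the flows with bounded $j$ span the tangent space to its orbit. In one variable this is Mulase's condition.

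In section~\ref{direct} we construct pairs of finite type from line bundles on ribbons with trivial normal bundle, see theorem~\ref{thdirect}. Every smooth very ample curve on a smooth projective surface gives such a ribbon after a blow-up, see example~\ref{surf}.

In section~\ref{ring} we prove that the spectral ring of any pair of finite type contains a nonzero ideal of a Dedekind domain.

Section~\ref{inverse} contains the main result, theorem~\ref{thmain}. {\em A pair is of finite type if and only if its wave module lies between the Baker--Akhiezer module of a ribbon with trivial normal bundle and a nonzero multiple of that module. The two modules can be taken equal exactly when $A$ is a Dedekind domain.} In particular, the hierarchy itself forces the normal bundle to be trivial. In theorem~\ref{thorbit} we identify every orbit of finite type with the formal Picard group of a ribbon, rigidified along a transversal branch.

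In section~\ref{flows} we find the meaning of the decomposition from~\cite{K2}. For a line bundle in general position, a flow can be integrated with bounded orders in $\p_1$ if and only if it comes from the Picard group of the formal neighbourhood. Up to the flows with $j=0$, this means that its Brauer component vanishes, see theorem~\ref{thbr}. For a smooth curve the flows with $i\le0$ give globally meromorphic solutions. The variable $x_1$ moves the argument of the theta function along the Ueda class of the ribbon, see corollary~\ref{theta}.

\section{Pairs of finite type.}\label{pairs}

\subsection{Wave modules.}

Let $\Lambda=k[[x]]$, where $x=(x_1,x_2)$. We allow further variables $x_3,\dots,x_r$ in $\Lambda$ as parameters; they are needed only for section~\ref{flows}. We put
$$
K=k((u))((t))\subset E,\qquad \co_1=k((u))[[t]],
$$
$$
K_x=\Lambda((u))((t))\subset K[[x]],\qquad K_x^-=t\Lambda((u))[[t]] .
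$$
The {\em degree} of $a\in K$ is its pole order in $t$. Its {\em polar part} $a_+\in k((u))[t^{-1}]$ is its class modulo $t\co_1$.

By {\em coordinates} of $K$ we mean an element $u'\in\co_1$ whose residue is a uniformizer of $k((u))$, together with a uniformizer $t'$ of $\co_1$. By Taylor's formula, $K=k((u'))((t'))$ and $K_x=\Lambda((u'))((t'))$. The topology on $t^{-m}\co_1/t\co_1$ does not depend on the coordinates.

We recall \cite[theorem~1]{Pa}. Every pair has the form $(S\p_1S^{-1},S\p_2S^{-1})$ with $S\in1+E_-$, and $S$ is unique up to a right factor whose coefficients do not depend on $x_1,x_2$. The proof is the same with parameters. For $a\in K$ we write $\hat a=SaS^{-1}$.

\begin{defin}
The {\em spectral ring} of the pair is $A=\{a\in K\mid \hat a\in E_+\}$. The pair is {\em of finite type} if $K=A+t^{-m}\co_1$ for some $m$.
\end{defin}

Clearly $A\cap t\co_1=0$. So $A$ is never a generalized Fredholm subspace of $k((u))((t))$ in the sense of~\cite{K2}.

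Let $\e=\exp(x_1/u+x_2/t)$. The space $K_x\e$ is a free $E$-module with generator $\e$, and $E$ commutes with multiplication by $K$. The {\em wave function} $\psi=S\e$ satisfies $\hat a\psi=a\psi$. The {\em wave module} $\cm=E_+\psi$ satisfies
\begin{equation}\label{cell}
K_x\e=\cm\oplus K_x^-\e,\qquad A=\{a\in K\mid a\cm\subset\cm\}.
\end{equation}
Conversely, any $E_+$-submodule $\cm$ complementary to $K_x^-\e$ is a wave module. Indeed, it contains a unique $\psi\in\e+K_x^-\e$, and $E_+\psi$ is already a complement.

Suppose that there are no parameters. Let $W\subset K$ be the space of values at $x=0$ of elements of $\cm$. Then $K=W\oplus t\co_1$ and $AW\subset W$. Moreover,
\begin{equation}\label{taylor}
\cm=\{\varphi\in K_x\e\mid \mbox{all Taylor coefficients of $\varphi$ lie in $W$}\}.
\end{equation}
The inclusion $\subset$ holds because $\cm$ is stable under $\p_1,\p_2$. For the other inclusion we may assume by~(\ref{cell}) that $\varphi\in K_x^-\e$. Then a lowest nonzero Taylor coefficient of $\varphi$ would lie in $W\cap t\co_1=0$.

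\subsection{Orbits.}

We use the factorization method of~\cite{Mu2,Zh}. Let $I$ be the maximal ideal of an Artinian local $k$-algebra with residue field $k$, and let $\xi\in I\otimes K$. Since $I$ is nilpotent, there are unique $S_\xi\in S+I\otimes E_-$ and $Y_\xi\in1+I\otimes E_+$ such that
\begin{equation}\label{birk}
S_\xi e^{\xi}=Y_\xi S .
\end{equation}
Let $N_\xi$ be the pair defined by $S_\xi$.

\begin{lemma}\label{orb}
The pair $N_\xi$ with $\xi=\sum t_{ij}u^{-i}t^{-j}$ solves~(\ref{kp}). We have $N_\xi=N_{\xi'}$ if and only if $\xi-\xi'\in I\otimes(A+t\co_1)$.
\end{lemma}

\Proof. We differentiate~(\ref{birk}) in the direction $a\in K$. This gives $\dot S_\xi S_\xi^{-1}=-(S_\xi aS_\xi^{-1})_-$, which implies~(\ref{kp}).

The equality $N_\xi=N_{\xi'}$ means that $S_{\xi'}=S_\xi c$ with $c\in1+I\otimes t\co_1$. By the uniqueness in~(\ref{birk}), this holds if and only if $Se^{\xi'-\xi}cS^{-1}\in1+I\otimes E_+$, that is, $e^{\xi'-\xi}c\in1+I\otimes A$. It remains to take logarithms.
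\fin

Thus the formal orbit of $N$ is the functor $I\mapsto I\otimes K/(A+t\co_1)$. So the two descriptions of finite type agree. The flows with $j=0$ are conjugations by functions of $\p_1$, and we call them {\em gauge flows}.

\section{Ribbons with trivial normal bundle.}\label{direct}

\subsection{Spectral ribbons.}

We recall from~\cite{K1} that a ribbon $(C,\ca)$ over $k$ is a reduced curve $C$ with a sheaf of algebras $\ca$ and a complete exhaustive descending filtration $(\ca_i)_{i\in\mathbb Z}$. The filtration is multiplicative, $\ca_0/\ca_1=\co_C$, and all $\ca_i/\ca_{i+1}$ are coherent torsion free sheaves of rank one.

Let $X_\infty=(C,\ca_0)$ be a regular Noetherian formal $k$-scheme of dimension two, whose reduced scheme $C$ is a connected projective curve. It gives a ribbon with $\ca=\ca_0(*C)$ and $\ca_i=\ca_0(-iC)$. We call such a ribbon {\em regular}.

A {\em marking} of a regular ribbon consists of a smooth point $P\in C$, a formal branch $Z$ transversal to $C$ at $P$, and coordinates $u,t$ of the completion of the fraction field of $\widehat\ca_{0,P}$ along $Z$. We identify this completion with $K$. Note that $Z$ is a Cartier divisor on $X_\infty$ supported at $P$. For a coherent $\ca_0$-module $\cg$ we write $\cg_*=\cg(*C+*Z)$. We put
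$$
A_X=H^0(C,\ca_*)\subset K .
$$

\begin{defin}
A {\em principal part} is an element of $H^0(C,\ca_*/\ca_0)$. It {\em extends} $a\in K$ if its germ at $P$ is congruent to $a$ modulo $k[[u]]+t\co_1$. In this case $a$ is called {\em extendable}.

A marked regular ribbon is {\em spectral} if $u^{-1}$ and $t^{-1}$ extend to principal parts $w_1$ and $w_2$, and $w_1$ generates $\co_D(D)=\ca_0(D)/\ca_0$ for an effective divisor $D$ with support $C$.
\end{defin}

So $D$ has trivial normal bundle and multiplicity one at $P$. Conversely, a regular ribbon with such a divisor becomes spectral if we take for $u^{-1}$ a local representative of a generator of $\co_D(D)$, and for $t$ a local equation of $Z$.

\begin{lemma}\label{polar}
Suppose that a regular ribbon has an effective $\mathbb Q$-divisor $F$ with support $C$ such that $F\cdot\Gamma=0$ for all components $\Gamma$ of $C$. Let $s\ne0$ be a section of $\ca/\ca_0$, with polar divisor $D_s$. Then $D_s$ is a positive multiple of $F$, and $s$ generates $\co_{D_s}(D_s)$. In particular, for any marking, only the zero principal part extends $0$.
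\end{lemma}

\Proof. By Zariski's lemma the intersection form on the components of $C$ is negative semidefinite, with kernel $\mathbb QF$. The section $s$ of $\co_{D_s}(D_s)$ is a generator at the generic points of $D_s$. Hence $D_s\cdot\Gamma\ge0$ for $\Gamma\subset D_s$, and $D_s^2\ge0$. So $D_s$ is a multiple of $F$. All the degrees are then zero, and $s$ has no zeros. In particular, $s|_Z$ has a pole.
\fin

\begin{prop}\label{aff}
For a spectral ribbon we have the following.
\begin{enumerate}
\item $H^1(C,\cg_*)=0$ for every coherent $\cg$, and $\cg_*$ is generated by global sections. If a space $W$ of sections generates $\cg_*$, then $A_XW=H^0(C,\cg_*)$.
\item $K=A_X+t^{-m}\co_1$ for some $m$.
\item $A_X$ is a Dedekind domain. If $\cf$ is an invertible $\ca_0$-module, then $H^0(C,\cf_*)$ is an invertible $A_X$-module.
\end{enumerate}
\end{prop}

\Proof. The components of $C$ that do not contain $P$ span a negative definite lattice. So some combination of them has positive degree on each of them. Adding large multiples of $Z$ and $D$, we obtain an effective divisor $H$ with support $C\cup Z$ that is ample on $D$. Then $\cg_*=\varinjlim\cg(mH)$.

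Since $\co_D(D)$ is trivial, the graded sheaf of $\cg$ for the $D$-adic filtration is coherent on $D\times\mathbb A^1$. By Serre's theorem, for $m\gg0$ all graded pieces of $\cg(mH)$ have zero $H^1$, and the first piece is generated by sections. By completeness, $H^1(C,\cg(mH))=0$ and $\cg(mH)$ is generated by sections.

If $W$ generates $\cg_*$, then finitely many of its elements give a surjection $\ca_*^s\to\cg_*$. The kernel has the form $\cg'_*$, so the map is surjective on global sections. This proves~1.

For $\cg=\ca_0(iD)$ the bound on $m$ does not depend on $i$. Hence $H^1(C,\ca(mZ))=0$ for some $m$, which gives~2.

For small affine $U$ the ring $\ca_*(U)$ is regular of dimension at most one. So a nonzero ideal $\mathfrak a\subset A_X$ generates an invertible sheaf of the form $\cg_*$. The space $\mathfrak a\cdot H^0(C,\cg_*^{-1})$ generates $\ca_*$, and by~1 it equals $A_X$. Thus $\mathfrak a$ is invertible. The same argument applies to $H^0(C,\cf_*)$.
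\fin

\subsection{The Baker--Akhiezer module.}

The following definition is modelled on~\cite{Kr,Na,Ro}. Let $\cf$ be an invertible $\ca_0$-module on a spectral ribbon, with a trivialization of $\cf_P\otimes\co_1$. Let $w_{\nu,U}\in\ca_*(U)$ be local representatives of $w_\nu$. The subsheaves
$$
\cb_0|_U=\exp(x_1w_{1,U}+x_2w_{2,U})\cdot\cf[[x]]\ \subset\ \cf_*[[x]]
$$
agree on intersections, because the differences $w_{\nu,U}-w_{\nu,U'}$ are regular. We put $\cb=\cb_0(*C)$ and $\cb_*=\cb(*Z)$. Here the pole orders are bounded uniformly in $x$.

\begin{defin}
The {\em Baker--Akhiezer module} of $\cf$ is $\B=H^0(C,\cb_*)$. The sheaf $\cf$ is {\em in general position} if $\cf(-Z)|_D$ has no cohomology.
\end{defin}

If $D=C$ is integral of arithmetic genus $g$, then every lifting of a general line bundle of degree $g$ on $C$ is in general position. Liftings exist because $C$ has dimension one.

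\begin{theo}\label{thdirect}
Expansion along $Z$ embeds $\B$ into $K_x\e$ as an $E_+$-submodule that is stable under $A_X$. Moreover:
\begin{enumerate}
\item if $\cf$ is in general position, then $\B$ is a wave module;
\item if $\B$ is a wave module, then its pair has $A=A_X$ and $W=H^0(C,\cf_*)$;
\item if $\cm$ is a wave module with $c\B\subset\cm\subset\B$ for some nonzero $c\in A_X$, then its pair is of finite type.
\end{enumerate}
\end{theo}

\Proof. After we remove the exponential factor, $\p_\nu$ acts on $U$ as $\p/\p x_\nu+w_{\nu,U}$. The function $w_{1,U}^{-1}$ is a local equation of $D$. So $\p_1$ maps $\cb_0(iD+mZ)$ bijectively to $\cb_0((i+1)D+mZ)$, with inverse
$$
\sum_{l\ge0}(-1)^lw_{1,U}^{-l-1}(\p/\p x_1)^l .
$$
By $D$-adic completeness, all of $R$ acts on $\cb(mZ)$. Hence $E_+$ acts on $\cb_*$.

Near $Z$ the exponential factor differs from $\e$ by an element of $\Lambda[[u]]^*+K_x^-$. So we get a map $\B\to K_x\e$ and an identification
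$$
\cb_*/\cb(-Z)=K_x\e/K_x^-\e .
$$
The map is injective, since $X_\infty$ is regular and connected. It commutes with $\Lambda$, $\p_1$, $\p_2$ and $A_X$. It is continuous modulo each power of $t$, so it is $E_+$-linear.

1. The sheaf $\cb_0(iD-Z)$ has a complete filtration whose quotients are isomorphic to $\cf(-Z)|_D$. So it has no cohomology, and the same is true for $\cb(-Z)$. Hence $\B\to K_x\e/K_x^-\e$ is bijective.

2. For $m\gg0$ we have $H^1(C,\cf(mH))=0$. So every section of $\cf(mH)$ lifts, order by order in $x$, to $\cb_0(mH)$. This gives $W=H^0(C,\cf_*)$. We have $A_X\subset A$ by~(\ref{cell}). Since $AW\subset W$ and $W$ is an invertible $A_X$-module, $A\subset A_X$.

3. We have $cA_X\cm\subset c\B\subset\cm$, so $cA_X\subset A$. Now we apply proposition~\ref{aff}.
\fin

\begin{ex}\label{surf}
Let $C$ be a smooth connected curve on a smooth projective surface $X$, and let $0\ne s\in H^0(C,\co_C(C))$. Locally $s=g/y$ modulo $\co_X$, where $y$ is an equation of $C$. We blow up $X$ in the zero scheme of $s$. The strict transform of $C$ lies in the smooth locus and has local equation $y/g$. So its formal neighbourhood is a spectral ribbon with $w_1=s$.

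The cocycle $(w_{1,U}-w_{1,U'})|_C$ gives a class $\upsilon\in H^1(C,\co_C)$. This is the first Ueda class~\cite{Ue} of the ribbon. It is the image of $s$ under
$$
H^0(C,\co_C(C))\longrightarrow H^1(X,\co_X)\longrightarrow H^1(C,\co_C).
$$
For sufficiently ample $C$ the first map is surjective and the second is injective. So $\upsilon$ can be any direction in the Picard variety of $X$.

If $\upsilon\ne0$, then $A\cap\co_1=H^0(C,\ca)=k$. Indeed, a nonconstant function gives a function of some order $i\ne0$ along $C$, and a suitable $(-1/i)$-th power of it splits the cocycle. So these pairs are not classical {\bf KP} solutions over the field $k((u))$.
\end{ex}

\section{The spectral ring of a pair of finite type.}\label{ring}

Let $\kappa$ be the fraction field of $\Lambda$. Then $Q=\kappa((\p_1^{-1}))$ is a skew field, and every left ideal of $V=Q[\p_2]$ is principal. In this section we allow $S\in1+Q[[\p_2^{-1}]]\p_2^{-1}$, and we put
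$$
A=A(S)=\{a\in K\mid\hat a\in V\}.
$$
We assume that $K=A+t^{-m}\co_1$ for some $m$. The space $V$ is a $(Q,A)$-bimodule, where $a$ acts as right multiplication by $\hat a$.

\subsection{Leading coefficients.}

The ring $A$ need not be a vector space over $k((u))$. We replace linear algebra over this field by linear algebra over a ring of operators.

Let $\delta=d/d(u^{-1})$. Let $\cR$ be the ring of series $\sum_{m\ge0}g_m\delta^m$, where the orders of $g_m\in k((u))$ are bounded below. It is complete for the filtration by this bound, with graded ring $k[[\delta]][u^{\pm1}]$. So $\cR$ is a left and right Noetherian domain, and it has a skew field of fractions.

The ring $\cR$ acts continuously on $k((u))$. For $r\ne0$ there are an integer $e$ and a polynomial $\chi\ne0$ such that
\begin{equation}\label{ind}
r(u^i)=\chi(i)u^{i+e}+\mbox{higher terms}\qquad(i\in\mathbb Z).
\end{equation}
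This follows from $\delta^mu^i=(-1)^mi(i+1)\cdots(i+m-1)u^{i+m}$. In particular, $r$ has finite-dimensional kernel and cokernel.

Let $q,q'\in Q$, and let $\lambda:\kappa\to k$ be a linear form, applied to coefficients. By the Leibniz rule,
\begin{equation}\label{leib}
\mbox{the map}\quad k((u))\ni y\longmapsto\lambda(qyq')\quad\mbox{belongs to }\cR .
\end{equation}
We call a map $k((u))\to K$ {\em differential} if it has the form $y\mapsto\sum_{l\ge l_0}r_l(y)t^l$ with $r_l\in\cR$. For a subspace $\mathfrak a\subset K$, let $\mathfrak a[j]$ be the space of coefficients of $t^{-j}$ in the elements of $\mathfrak a$ of degree at most $j$.

\begin{lemma}\label{dich}
Let $\mathfrak a$ be $A$, or the annihilator in $A$ of a subquotient bimodule of $V$. Let $j\ge0$. Then either $\mathfrak a[j]$ is finite-dimensional, or there is a differential map $\phi$ with values in $\mathfrak a$ such that
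$$
\phi(y)=r(y)t^{-j}+\mbox{terms of lower degree},\qquad r\ne0 .
$$
In the second case $\mathfrak a[j]$ has finite codimension in $k((u))$.
\end{lemma}

\Proof. A polynomial $b=\sum_{l=0}^jy_lt^{-l}$ is the polar part of an element $a\in A$ if and only if $S^{-1}(SbS^{-1})_+S$ has constant coefficients. In that case this operator equals $a$, and $\hat a=(SbS^{-1})_+$.

The coefficients of both operators are finite sums of terms $qy_lq'$. So are the matrix entries of $a$ on a subquotient. By~(\ref{leib}), the polar parts of degree at most $j$ of elements of $\mathfrak a$ are the solutions of a system of equations $\sum n_l(y_l)=0$. The rows $(n_0,\dots,n_j)$ span a left submodule of $\cR^{j+1}$.

If this submodule contains a row $(0,\dots,0,r)$ with $r\ne0$, then $\mathfrak a[j]\subset\ker r$. Otherwise there is a column $(r_l)$ over the skew field of fractions such that $r_j\ne0$ and $\sum n_lr_l=0$ for all rows. Clearing denominators on the right, we may assume that $r_l\in\cR$. We let $\phi(y)$ be the element with polar part $\sum r_l(y)t^{-l}$. The map $\phi$ is differential by~(\ref{leib}).
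\fin

\subsection{Adapted coordinates.}

For coordinates $p,z$ of $K$ we write $O=k[[p,z]]$. The ring $O[1/pz]$ lies both in $K=k((p))((z))$ and in $k((z))((p))$. We denote by $\ord$ the order in $p$. The {\em lowest term} of a series always refers to $p$.

\begin{prop}\label{coord}
Let $0\ne c\in A$. There are $n\ge1$, elements $a_{ij}\in A$ for $i\in\mathbb Z$, $j\ge n$, and coordinates $p=a_{1n}/a_{0n}$, $z=a_{0n}/a_{0,n+1}$ with the following properties.
\begin{enumerate}
\item $a_{ij}\in p^iz^{-j}(1+pzO)$, and $c\in k^*p^ez^{-d}(1+pO)$ for some $e,d$.
\item $A\subset O[1/pz]$, and the lowest terms of its elements are polynomials in $z^{-1}$. The coefficients of $\hat a$ have order at most $-\ord a$ in $\p_1$.
\item An element of $O[1/pz]$ that lies in the $p$-adic closure of $A$ belongs to $A$.
\item If $S\in E$, then $\cw=\psi^{-1}E_+\psi$ lies in $\Lambda[[p,z]][1/pz]$. The lowest terms of its elements are exactly the $p^i\varphi$ with $\varphi\in\Lambda[z^{-1}]$.
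\end{enumerate}
\end{prop}

\Proof. We choose $n\ge1$ such that $A[j]=k((u))$ for $j\ge n$. Let $n\le j<2n$. By lemma~\ref{dich} and~(\ref{ind}), for all but finitely many $i$ there is an element of $A$ of degree $j$ whose leading coefficient has order $i$, and whose polar coefficients have order at least $i-\mathrm{const}$. After enlarging the constant, this holds for all $i$.

The polar parts form a closed subspace. So convergent linear combinations give elements $b_{ij}\in A$ with
$$
\hat b_{ij}=\p_1^{-i}\p_2^j+\sum_{l<j}q_{ijl}\p_2^l,\qquad \ord_{\p_1}q_{ijl}\le\gamma-i,
$$
where $\gamma\ge0$ does not depend on $i$.

Let $\alpha>\gamma$ be an integer, and let $\zeta=\p_1^\alpha\p_2^{-1}$. By the Leibniz rule, the series in $u,\zeta$ with coefficients in $\kappa$ form a ring $\Omega$, which is normalized by $u$ and $\zeta$. We put $a_{ij}=b_{i+\alpha j,j}$ for $j<2n$, and $a_{i,j+n}=a_{ij}a_{0n}$. Then
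$$
\hat a_{ij}\in u^i\zeta^{-j}(1+u\zeta\Omega),\qquad \hat p\in u(1+u\zeta\Omega),\qquad \hat z\in\zeta(1+u\zeta\Omega).
$$
For large $\alpha$ we also have $\hat c\in k^*u^e\zeta^{-d}(1+u\Omega)$.

Every operator has a unique expansion $\sum g_{ij}\hat p^{\,i}\hat z^j$ with $g_{ij}\in\kappa$. It lies in $u^a\zeta^b\Omega$ if and only if $g_{ij}=0$ whenever $i<a$ or $j<b$. Its class modulo $u^{a+1}\zeta^b\Omega$ is then $\sum_jg_{aj}u^a\zeta^j$. Every element of $V$ lies in some $u^a\zeta^b\Omega$, and its class is a polynomial in $\zeta^{-1}$. The operator $\hat a$ has the same expansion as $a$. This proves 1 and~2.

If $S\in E$, then an operator from $E$ has $g_{ij}\in\Lambda$, and it multiplies $\psi$ by $\sum g_{ij}p^iz^j$. This proves~4.

The same description shows that the elements of $A$ of bounded degree form a $p$-adically complete space. Let $a=\lim a_l$ with $a_l\in A$, and let $\deg a\le m$, where $m\ge n$. We remove the terms of degree greater than $m$ from $a_l$ by subtracting series $\sum_i\lambda_ia_{ij}$ with $\lambda_i\in k$, starting from the top degree. These series have order at least $\ord(a-a_l)$. So $a$ is a limit of elements of $A$ of degree at most $m$. This proves~3.
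\fin

\subsection{Normalization.}

\begin{lemma}\label{field}
Let $0\ne c\in A$, and let $T$ be a simple subquotient of the bimodule $V/V\hat c$. Then the annihilator $\mathfrak p$ of $T$ is a maximal ideal of $A$.
\end{lemma}

\Proof. Let $\rho$ be the action of $A$ on $T$, and let $\Theta=\rho(A)$. By Schur's lemma, the nonzero elements of $\Theta$ are invertible on $T$. So $\Theta$ is a domain, and we may assume that it is infinite-dimensional. We choose a basis of $T$ over $Q$. We put $\|\theta\|=2^s$, where $s$ is the largest order in $\p_1$ of an entry of $\theta$.

We use the coordinates of proposition~\ref{coord}, and put $m=n+d$. Subtracting multiples $c\sum_i\lambda_ia_{ij}$, we see that every $a\in A$ is congruent modulo $cA\subset\mathfrak p$ to an element of degree less than $m$ and of order at least $\ord a$. Let $\Theta_i$ be the image of the elements of order at least $i$. It follows that
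\begin{equation}\label{growth}
\|\rho(a)\|\le\mathrm{const}\cdot2^{-\ord a},\qquad\dim_k\Theta_0/\Theta_i\le mi .
\end{equation}
It also follows that every series $\sum_{i\ge0}\theta_i$ with $\theta_i\in\Theta_i$ converges to an element of $\Theta_0$.

We have $\mathfrak p[j]=A[j]$ for large $j$, and $\mathfrak p$ has infinite codimension. By lemma~\ref{dich} there is $j$ such that $\mathfrak p[j]$ is finite-dimensional and $A[j]$ is not. So there is a differential map $\phi$ into $A$ with $\rho\phi\ne0$. By~(\ref{leib}) and~(\ref{ind}),
$$
\|\rho\phi(u^i)\|\ge\mathrm{const}\cdot2^{-i}>0\qquad\mbox{for }|i|\gg0 .
$$
Taking $i\to-\infty$, we see that $\Theta$ is unbounded. Taking $i\gg0$, we find $0\ne v\in\Theta_1$. Then $k[[v]]\subset\Theta_0$, and $\Phi=\Theta_0[v^{-1}]$ is a $k((v))$-algebra that contains $\Theta$.

Let $\theta_1,\dots,\theta_s\in\Theta_0$ be linearly independent over $k((v))$. Their span is a finite-dimensional Hausdorff space over a complete field. So there is $\epsilon>0$ such that $\|\sum g_\nu\theta_\nu\|<\epsilon$ implies that all $g_\nu\in k[[v]]$.

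Suppose that $\sum g_\nu\theta_\nu\in\Theta_i$. We apply the previous statement to $v^{-l}\sum g_\nu\theta_\nu$ and use~(\ref{growth}). We obtain $g_\nu\in v^lk[[v]]$ for $l\le\beta i-\mathrm{const}$, where $\beta>0$ depends only on $\|v^{-1}\|$. Hence $s(\beta i-\mathrm{const})\le mi$ for all large $i$, and $s\le m/\beta$.

So $\Phi$ is a finite field extension of $k((v))$. The $k[[v]]$-module $\Theta$ spans $\Phi$, and therefore it is open in $\Phi$. An open unbounded subring of $\Phi$ equals $\Phi$.
\fin

We call a subring $A'\subset K$ an {\em order} if $A\subset A'$ and $cA'\subset A$ for some $c\ne0$.

\begin{prop}\label{norm}
There is a largest order $\tA$. It is a Dedekind domain, and it has no maximal ideal of finite codimension.
\end{prop}

\Proof. Two orders generate an order. Every order $A'$ lies in an order of the form $A(S')$. Indeed, let $cA'\subset A$, and let $G$ be the monic generator, of order $d$, of the left ideal of $V$ generated by the image of $cA'$. For $S'=GSt^d$ the ring $A(S')$ is the stabilizer of this ideal. So it contains $A'$, and $cA(S')\subset A$.

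We choose an order $A'=A(S')$ for which the set $\{j\mid\dim A'[j]=\infty\}$ is maximal. This is possible, because these sets contain all large $j$ and no negative $j$. Let $A''=A(S'')$ be an order containing $A'$. By lemma~\ref{dich}, the space $A''/A'$ is finite-dimensional.

We fix a nonzero differential map $\phi$ into $A$. For $b\in A''$ the map $b\phi$ is differential and takes values in $A''$. The ring $A'$ is defined by the vanishing of linear forms $\lambda$ on the coefficients of $(S'aS'^{-1})_-$. Each of these equations, composed with $b\phi$, is an element of $\cR$ of finite rank. Hence it is zero.

So a fixed nonzero value of $\phi$ multiplies every $A''$ into $A'$. Therefore the union $\tA$ of all orders is an order, and $\tA=A(\widetilde S)$ for some $\widetilde S$. In the rest of the proof we use $\widetilde S$ in place of $S$.

Let $\mathfrak m$ be a nonzero prime ideal of $\tA$, and let $0\ne c\in\mathfrak m$. The annihilator of $V/V\hat c$ is $c\tA$. By lemma~\ref{field} it contains a product of maximal ideals. We take a shortest such product. Then $\mathfrak m$ is one of the factors, and the product of the others contains an element $b\notin c\tA$. We have $(b/c)\mathfrak m\subset\tA$. If $(b/c)\mathfrak m\subset\mathfrak m$, then $\tA[b/c]$ is a larger order, which is impossible. So $\mathfrak m+(b/c)\mathfrak m=\tA$. Thus all nonzero primes are invertible, and $\tA$ is a Dedekind domain.

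The left ideals $V\mathfrak m^e$ strictly decrease. Otherwise $V\mathfrak m^{-1}=V$, and then $\mathfrak m^{-1}\subset\tA$. An element of degree $j$ generates a left ideal of codimension $j$ over $Q$. So the nonzero elements of $\mathfrak m^e$ have degree at least $e$. If $\mathfrak m$ had finite codimension, then so would all $\mathfrak m^e$. This is impossible, because the elements of $\tA$ of some bounded degree form an infinite-dimensional space.
\fin

\section{The ribbon of a pair.}\label{inverse}

Let $S\in1+E_-$ define a pair of finite type. We choose $c\ne0$ with $c\tA\subset A$, and we apply proposition~\ref{coord} to it. We put $f=a_{0n}$.

\subsection{Orbits and Picard groups.}

Let $A'$ be $A$ or $\tA$. We have $A'\subset c^{-1}A\subset O[1/pz]$. Let $\bA$ be the closure of $A'$ in $k((z))((p))$, and let $\bA_i$ consist of its elements of order at least $i$. Then
\begin{equation}\label{gr}
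p^iz^{-n}k[z^{-1}]\subset\bA_i/\bA_{i+1}\subset p^ik[z^{-1}],\qquad \bA\cap O[1/pz]=A' .
\end{equation}
For $A$ this is proposition~\ref{coord}. For $a\in\tA$ all $ca^l$ lie in $A$. So the coefficient of the lowest term of $a$ is almost integral over $k[z^{-1}]$, and hence it is a polynomial. If $a\in\bA\cap O[1/pz]$, then $cA[a]\subset A$ by proposition~\ref{coord}, and so $a\in\tA$.

The closure of $\bA[1/f]$ has graded ring $k[z^{\pm1},p^{\pm1}]$. It contains $p$ and $z^{-1}$, and by completeness it contains their inverses. So it equals $k[z^{\pm1}]((p))$.

We can therefore glue the filtered rings $\bA$ and $k[z]((p))$. We obtain a ribbon on the integral projective curve
$$
C'=\Spec(\bA_0/\bA_1)\cup\Spec k[z].
$$
This curve is smooth outside the point $o$ where $z=\infty$. Let $Z$ be the branch $z=0$. Then $H^0(C',\ca(*Z))=A'$ by~(\ref{gr}).

\begin{theo}\label{thorbit}
For every pair of finite type there is a ribbon $(C,\ca)$ with a branch $Z$ such that $A=H^0(C,\ca(*Z))$, and such that the formal orbit of the pair is
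$$
I\longmapsto I\otimes H^1(C,\ca(-Z)).
$$
This is the formal Picard group of line bundles on the ribbon that are trivialized along $Z$. The flows act on it by translations. Its quotient by the gauge flows is the formal Picard group $I\mapsto I\otimes H^1(C,\ca)$ of~\cite{K2}. If the wave module is the Baker--Akhiezer module of a spectral ribbon, then one can take that ribbon.
\end{theo}

\Proof. By lemma~\ref{orb} it suffices to identify $H^1(C,\ca(-Z))$ with $K/(A+t\co_1)$. The quotient by the image of $\ca/\ca(-Z)=k((u))$ is then $H^1(C,\ca)$. For a spectral ribbon the identification follows from $H^1(C,\ca_*)=0$.

In general we take the ribbon glued above from $A'=A$. Its two affine charts give
$$
H^1(C',\ca(-Z))=k[z^{\pm1}]((p))\big/\bigl(\bA+zk[z]((p))\bigr).
$$
We use the $a_{ij}$ to remove the terms of degree at least $n$. By~(\ref{gr}), this space and $K/(A+t\co_1)$ are both the quotient of $\bigoplus_{0\le j<n}k((p))z^{-j}$ by the polar parts of the elements of $A$ of degree less than $n$.
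\fin

\subsection{Finiteness.}

From now on $\bA$ is the closure of $\tA$. Let $\tA_x$ be the ring of elements of $\Lambda[[p,z]][1/pz]$ whose Taylor coefficients lie in $\tA$.

\begin{lemma}\label{div}
Let $b\in\bA_0[[x]]$ be nonzero modulo $(p,x)$. Then some multiple of $b$ in $\bA_0[[x]]$ is a nonzero element of $\tA_x$. The same holds without the variables $x$.
\end{lemma}

\Proof. Let $\varphi\in k[z^{-1}]$ be the reduction of $b$. For $i\ge0$ we have
$$
x^\gamma a_{ij}b\equiv x^\gamma p^iz^{-j}\varphi\mod(p,x)^{|\gamma|+i+1}.
$$
We subtract from $fb$ a finite combination of these elements with $|\gamma|+i=1$, then with $|\gamma|+i=2$, and so on. In this way we remove all terms of degree greater than $n+\deg\varphi$. The limit is nonzero, and it lies in $\tA_x$ by~(\ref{gr}).
\fin

\begin{prop}\label{noeth}
\begin{enumerate}
\item The ring $\bA_0$ is Noetherian and excellent. Its topology is defined by an ideal $J$ with $J\bA=\bA$.
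\item There is $0\ne b\in\tA_x$ such that $b\cw\subset\tA_x$, where $\cw=\psi^{-1}E_+\psi$.
\end{enumerate}
\end{prop}

\Proof. 1. By~(\ref{gr}), the space $\tA/(\tA\cap\bA_1)$ has countable dimension. A field of countable dimension over $\mathbb C$ is $\mathbb C$. So by proposition~\ref{norm} no maximal ideal contains $\tA\cap\bA_1$. Hence
\begin{equation}\label{one}
1=\sum g_\nu v_\nu,\qquad v_\nu\in\bA_1,\quad g_\nu\in\bA_{-s},
\end{equation}
for some $s>0$. Let $J=\sum v_\nu\bA_0$. Then $\bA_{i+s}\subset J\bA_i\subset\bA_{i+1}$, so the topology is $J$-adic. The ring $\bA_0/\bA_s$ is finite over $k[f]$. By completeness, $\bA_0$ is finite over the image of a ring of power series in finitely many variables over $k[f]$. Such a ring of power series is excellent by~\cite{Va}.

2. Let $\bW_i$ be the $(p,x)$-adic closure in $p^ik((z))[[p,x]]$ of the elements of $\cw$ of order at least $i$. Let $\bW=\bigcup\bW_i$. We choose $w_{lj}\in\cw$ with lowest term $p^lz^{-j}$, for $j\ge0$. By proposition~\ref{coord}, $\bW_i$ consists of the series in the $x^\gamma w_{lj}$ with $l\ge i$ that involve finitely many $j$ for each $(l,\gamma)$. So $\bW_i$ is the part of $\bW$ of order at least $i$, and
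$$
\bW_i/\bW_{i+1}=p^ik[z^{-1}][[x]] .
$$

Let $\bA^x=\bigcup\bA_i[[x]]$. Since $A\cw\subset\cw$, we have $c\bA^x\bW\subset\bW$. We consider the $\bA^x$-module
$$
\bM=\{w\in\bW\mid\bA^xw\subset\bW\}\supset c\bW,\qquad\bM_i=\bM\cap\bW_i .
$$
By~(\ref{one}), $\bM_s\subset J\bM_0$ and $\bM=\bA\bM_0$. The module $\bM_0/\bM_s\subset\bW_0/\bW_s$ is finite over $k[f][[x]]$. The ring $\bA_0[[x]]$ is $J$-adically complete and $\bM_0$ is separated. Hence $\bM_0$ is finite over $\bA_0[[x]]$.

Let $\bM'=\bM_0\cap\bA_0[[x]]$. Since $1\in\cw$, it contains all elements of $c\bA^x$ of nonnegative order. Their lowest terms include $p^iz^{-n-d}k[z^{-1}][[x]]$ for all $i\ge0$. So a power of $f$ maps $\bM_i$ into $\bM'+\bM_{i+1}$ for $i\ge0$. A higher power maps $\bM_0$ into $\bM'+J\bM_0$.

By the determinant trick, $\bM_0/\bM'$ is killed by an element $b_0$ that is congruent to a power of $f$ modulo $J$. By lemma~\ref{div} we may replace $b_0$ by a nonzero multiple in $\tA_x$. Then $b_0c\cw\subset b_0\bM\subset\bA^x$, and $b_0c\cw\subset\tA_x$ by~(\ref{gr}).
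\fin

\subsection{Principal parts.}

In this subsection we use the parameters. Let $a_1=u^{-1}$, $a_2=t^{-1}$ and $a_3,\dots,a_r\in K$. We put $\psi=S\exp(\sum x_\nu a_\nu)$, which does not change $\cw$. We assume that
\begin{equation}\label{conn}
\p\psi/\p x_\nu\in E_+\psi\qquad\mbox{for all }\nu .
\end{equation}
For $\nu=1,2$ this is automatic. Let $h_\nu=\psi^{-1}\p\psi/\p x_\nu\in a_\nu+K_x^-$. Then $h_\nu\in\cw$, and $\cw$ is stable under the commuting operators $\nabla_\nu=\p/\p x_\nu+h_\nu$.

\begin{prop}\label{key}
Suppose that a marked regular ribbon has $A_X=\tA$. Then all $a_\nu$ are extendable.
\end{prop}

\Proof. Through polar parts, $\Sigma=\tA\cap(pz)^{-m}O$ is a linearly compact subspace of $t^{-m}\co_1/t\co_1$. It is the increasing union of its intersections with the linearly compact spaces $H^0(C,\ca_0(iC+mZ))$. By Baire's theorem one of these intersections is open, so it has finite codimension. Hence a later one equals $\Sigma$.

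Therefore the elements of $\tA_x$ are sections of $\ca_0[[x]]$ with poles of bounded order along $C$ and $Z$. By proposition~\ref{noeth}, the elements of $\cw$ are meromorphic sections of $\ca_0[[x]]$ with a common denominator $b$ outside $C\cup Z$.

For a connected affine $U\subset C$, the ring $\Lambda_U=\ca_0(U)[[x]]$ is a regular domain. The space $b\cw$ generates an ideal on the complement of $C\cup Z$ in $\Spec\Lambda_U$. The closure of its divisorial part is a Cartier divisor. These divisors are compatible with restrictions, which are flat. After shrinking $U$, let $g_U$ be a local equation, and let $e_U=g_U/b$. The quotients $e_U/e_{U'}$ are units. By construction,
\begin{equation}\label{gen}
\mbox{$\cw$ and $e_U$ generate the same module at each prime divisor outside $C\cup Z$.}
\end{equation}
This module is stable under $\nabla_\nu$. Hence
$$
h_{\nu,U}=h_\nu+\frac{\p\log e_U}{\p x_\nu}
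$$
has poles only along $C\cup Z$. The differences $h_{\nu,U}-h_{\nu,U'}$ are regular.

Let $P\in U$. The ring $K_x$ is obtained from $\Lambda_U$ by completions and localizations, so it is flat over $\Lambda_U$. Since $1\in\cw\subset K_x$, the space $b\cw$ generates the ideal $bK_x$. Reflexive hulls commute with flat base change, so $e_U$ is a unit of $K_x$. Every unit has the form $t^iu^j\eta$ with $\eta\in\Lambda[[u]]^*+K_x^-$. Hence
\begin{equation}\label{atP}
h_{\nu,U}\equiv a_\nu\mod\Lambda[[u]]+K_x^- .
\end{equation}
So the values $h_{\nu,U}|_{x=0}$ form a principal part that extends $a_\nu$.
\fin

\subsection{Classification.}

Now $x=(x_1,x_2)$.

\begin{theo}\label{thmain}
Let $N$ be a pair with wave module $\cm$ and spectral ring $A$.
\begin{enumerate}
\item The pair $N$ is of finite type if and only if there are a spectral ribbon, a Baker--Akhiezer module $\B$ on it, and $0\ne c\in A_X$ such that
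$$
c\B\subset\cm\subset\B .
$$
\item One can take $\cm=\B$ if and only if $N$ is of finite type and $A$ is a Dedekind domain.
\end{enumerate}
\end{theo}

\Proof. Theorem~\ref{thdirect} and proposition~\ref{aff} give the implications from ribbons to pairs. Let $N$ be of finite type.

{\bf Step 1.} We construct a marked regular ribbon with $A_X=\tA$.

The excellent domain $\bA_0$ is regular of dimension two at the closed points other than $o$. It is catenary, so it has dimension two at $o$ as well. By~\cite{L2} there is a resolution $Y\to\Spec\bA_0$ that is an isomorphism over the regular locus. The normalization of $\bA_0$ is a $J$-adically complete domain. So the preimage of $V(J)$ in $Y$ is a connected curve.

We complete $Y$ along this curve, and glue the result with $\Spf k[z][[p]]$. We obtain a regular ribbon $(C,\ca)$, marked by the branch $z=0$ and by the original coordinates $u,t$. For $a\in\tA$ we have $J^la\subset\bA_0$ for large $l$. Hence $\tA\subset A_X$.

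Conversely, let $a\in A_X$. By the theorem on formal functions, $J^la$ lies in the normalization of $\bA_0$ for large $l$. Let $c'\ne0$ be an element of its conductor. Since $J\bA=\bA$, we get $c'A_X\subset\bA$. After multiplying by some $a_{in}$ and applying lemma~\ref{div}, we may assume that $c'\in\tA$. Then $c'A_X\subset\tA$ by~(\ref{gr}). So $A_X$ is an order, and $A_X=\tA$.

{\bf Step 2.} We show that this ribbon is spectral.

Let $C_0$ be the strict transform of $C'$. The other components of $C$ are exceptional, so they span a negative definite lattice \cite[lemma~14.1]{L1}. Hence there is a $\mathbb Q$-divisor $F$, equal to $C_0$ plus exceptional components, that is orthogonal to all exceptional components. Its coefficients are positive, because $C$ is connected.

The function $a_{in}$ has order $i$ along $C_0$ and a pole of order $n$ along $Z$. So for a suitable exceptional divisor $G_i$ it is a section of $\ca_0(nZ-iC_0-G_i)$ that does not vanish identically on any component of $C$. Intersecting with $F$, we obtain
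$$
n-i\,(F\cdot C_0)\ge0\qquad\mbox{for all }i\in\mathbb Z .
$$
Thus $F\cdot C_0=0$, and lemma~\ref{polar} applies.

By proposition~\ref{key}, the elements $u^{-1}$ and $t^{-1}$ extend to principal parts $w_1$ and $w_2$. The first of them is a nonzero section of $\ca/\ca_0$. By lemma~\ref{polar} it generates $\co_D(D)$ for a divisor $D$ with support $C$.

{\bf Step 3.} We construct the line bundle.

We keep the notation of the proof of proposition~\ref{key}, and put $w_{\nu,U}=h_{\nu,U}|_{x=0}$. After changing the divisor $(g_U)$ by a multiple of $Z$, we may assume that $e_U$ has degree zero in $K_x$ when $P\in U$.

By~(\ref{atP}), the higher Taylor coefficients of the $h_{\nu,U}$ form principal parts that extend $0$. They are regular by lemma~\ref{polar}. The form $\sum h_{\nu,U}dx_\nu$ is closed, and therefore
$$
\eta_U=\exp\int_0^x\sum h_{\nu,U}\,dx_\nu\ \in\ \exp(x_1w_{1,U}+x_2w_{2,U})\cdot\Lambda_U^* .
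$$
Let $e_U=ge_{U'}$. Then $\eta_U=\eta_{U'}\,g/g(0)$. We define $\cf$ by local generators $\varepsilon_U$ with $\varepsilon_U=g(0)\varepsilon_{U'}$. We trivialize it along $Z$ by $\varepsilon_U\mapsto(e_U\psi)|_{x=0}$.

For $w\in\cw$ the local sections $(w/e_U)\eta_U\varepsilon_U$ agree, and they define an element of $\B$. The functions $e_U\psi$ and $\eta_U$ have the same logarithmic derivatives. So the expansion of this element along $Z$ is $w\psi$. Hence $\cm\subset\B$.

{\bf Step 4.} We prove that $c\B\subset\cm$.

The space $W$ generates $\cf_*$. Otherwise all its elements vanish along a prime divisor of some $\Spec\ca_*(U)$. By~(\ref{taylor}), all Taylor coefficients of all $w\psi$ then vanish along this divisor. So do all the functions $w/e_U$, which contradicts~(\ref{gen}).

By proposition~\ref{aff} we get $H^0(C,\cf_*)=\tA W$. Hence $cH^0(C,\cf_*)\subset W$. The Taylor coefficients of elements of $\B$ lie in $H^0(C,\cf_*)$. So $c\B\subset\cm$ by~(\ref{taylor}).

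If $A$ is a Dedekind domain, then $A=\tA$, and we can take $c=1$.
\fin

\begin{ex}
Spectral rings with $A\ne\tA$ occur. Let $y=x_2+\varphi(x_1)$, where $\varphi$ is any power series with $\varphi(0)\ne0$. Let $S=1-y^{-1}\p_2^{-1}$. Then $S^{-1}=\p_2^{-1}(\p_2+y^{-1})$, and so $A\supset t^{-2}k((u))[t^{-1}]$. Thus the pair is of finite type and $\tA=k((u))[t^{-1}]$, while $t^{-1}\notin A$. The intermediate modules in theorem~\ref{thmain} play the role of sheaves on singular spectral curves.
\end{ex}

\section{Flows and the formal Brauer group.}\label{flows}

By lemma~\ref{orb}, every flow can be solved as a power series in the time. But the order in $\p_1$ may grow with the power of the time. We call the flow of $a\in K$ {\em bounded} at $N$ if the equation
$$
\p N/\p\tau=[\hat a_+,N]
$$
has a solution with initial value $N$ that is a pair in $k[[x_1,x_2,\tau]]((\p_1^{-1}))((\p_2^{-1}))$.

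We recall from~\cite{K2} that the formal Brauer group of a ribbon has tangent space $H^1(C,\ca/\ca_0)$. We denote by $\beta(a)$ the image of $a$ under
$$
K\longrightarrow H^1(C,\ca)\longrightarrow H^1(C,\ca/\ca_0).
$$

\begin{theo}\label{thbr}
Let $N$ come from a line bundle in general position on a spectral ribbon. For $a\in K$ the following conditions are equivalent:
\begin{enumerate}
\item the flow of $a$ is bounded at $N$;
\item $a$ is extendable;
\item the class of $a$ in $H^1(C,\ca(-Z))$ comes from $H^1(C,\ca_0(-Z))$.
\end{enumerate}
The flow of $a$ becomes bounded after adding a gauge flow if and only if $\beta(a)=0$.
\end{theo}

\Proof. We have two exact sequences
$$
H^0(C,\ca_*/\ca_0(-Z))\longrightarrow K/t\co_1\longrightarrow H^1(C,(\ca/\ca_0)(-Z)),
$$
$$
H^0(C,\ca_*/\ca_0)\longrightarrow K/\co_1\longrightarrow H^1(C,\ca/\ca_0).
$$
The sheaf $\ca_0/\ca_0(-Z)=k[[u]]$ is supported at $P$. So the first sequence shows that 2 and~3 are equivalent. The second shows that $\beta(a)=0$ if and only if $a+y$ is extendable for some $y\in k((u))$. It remains to compare 1 and~2. We put $x_3=\tau$.

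Let $w_3$ extend $a$. We add $x_3w_{3,U}$ to the exponent in the definition of $\cb_0$. The proof of theorem~\ref{thdirect} gives $\B=E_+\psi$, where $\psi=Se^{\tau a}\e$ and $S$ has coefficients in $k[[x_1,x_2,\tau]]((\p_1^{-1}))$. The derivative $\p\psi/\p\tau$ lies in $\B$ and is congruent to $\hat a_+\psi$ modulo $E_-\psi$. Hence the two are equal. So $\p S/\p\tau=-\hat a_-S$, and the flow is bounded.

Conversely, let $N(\tau)$ be a bounded solution, given by an operator $S$. By the equation of the flow, the operator
$$
\sigma=S^{-1}(\p S/\p\tau+\hat a_-S)\in E_-
$$
commutes with $\p_1$ and $\p_2$. We replace $S$ by $S\exp(-\int_0^\tau\sigma\,d\tau)$, which still lies in $1+E_-$. Then $\p S/\p\tau=-\hat a_-S$, and~(\ref{conn}) holds with $a_3=a$.

For $b\in K$ we have $\p\hat b/\p\tau=[\hat a_+,\hat b]$. So $\hat b\in E_+$ if and only if this holds at $\tau=0$. Thus the spectral ring of $N(\tau)$ is the Dedekind domain $A_X$. By proposition~\ref{key}, $a$ is extendable.
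\fin

Now let $C$ be smooth of genus $g\ge1$. Let $u^{-1}$ be a local representative of $w_1$, and let $t$ be a local equation of $Z$. Let $\cf$ be in general position, trivialized by a generator at $P$. For $i\le0$ the element $u^{-i}t^{-j}$ is extended by a principal part supported at $P$.

We denote by $\upsilon$ and $U_j$ the coboundaries in $H^1(C,\co_C)=\mathbb C^g$ of the principal parts $w_1$ and $t^{-j}$. So $\upsilon$ is the Ueda class. We write
$$
L=\p_1+l_1\p_2^{-1}+\ldots,\qquad M=\p_2+m_1\p_2^{-1}+\ldots .
$$

\begin{corol}\label{theta}
Consider finitely many times $t_{ij}$ with $i\le0$. Then all $l_s,m_s$ have order at most zero in $\p_1$. Their coefficients extend to meromorphic functions of all complex $x_1,x_2,t_{ij}$. The poles lie on the zeros of
$$
\vartheta=\theta\Bigl(x_1\upsilon+x_2U_1+\sum_jt_{0j}U_j+Z_0\Bigr),
$$
where $\theta$ is the theta function of $C$ and $Z_0$ is determined by $\cf|_C$. Modulo terms of negative order in $\p_1$,
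$$
l_1\equiv\frac{\p^2\log\vartheta}{\p x_1\p x_2}+\mathrm{const},\qquad m_1\equiv\frac{\p^2\log\vartheta}{\p x_2^2}+\mathrm{const}.
$$
\end{corol}

\Proof. We add the times to the exponent, as in the previous proof. The sheaf $\cb_0(-Z)$ has no cohomology. So $\psi$ is a section of $\cb_0$, and the symbol of $S$ is a power series in $u$ and $t$.

Modulo $u^l$, the function $\psi$ is the normalized section of a line bundle on the projective scheme $(C,\ca_0/\ca_l)$. The transition functions of this bundle are entire in $x_1,x_2,t_{ij}$. Its twist by $-Z$ has no cohomology whenever its restriction to $C$ has none, that is, where $\vartheta\ne0$. By cohomology and base change, the section is meromorphic in the parameters and holomorphic where $\vartheta\ne0$.

For $l=1$ this section is a classical Baker--Akhiezer function. By Krichever's formula~\cite{Kr}, its coefficient $s_1$ of $t$ is $-\p\log\vartheta/\p x_2$ plus an affine function of the parameters. Finally, $l_1=-\p s_1/\p x_1$ and $m_1=-\p s_1/\p x_2$.
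\fin

\begin{rem}
For $g\ge2$, formal neighbourhoods with trivial normal bundle and nonzero Ueda class have infinitely many independent formal invariants~\cite{Th}. Corollary~\ref{theta} applies to all of these neighbourhoods.
\end{rem}

\begin{rem}
Pairs of finite type correspond to rank one in the classical theory. We have not treated spectral rings of higher rank. It would be interesting to know whether they lead to vector bundles on ribbons with torsion normal bundle.
\end{rem}

\end{document}
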